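\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Randomised online routing in directed networks requires logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
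\maketitle

\begin{abstract}
We study online call admission in directed networks with $n$ vertices and edge capacity $c$.
We show that the optimal competitive ratio of randomised algorithms is $n^{\Theta(1/c)} \log n$, up to absolute constants and for all $c \geq 1$.
Thus the ratio $O(\log n)$ of Awerbuch, Azar and Plotkin is attainable only under their assumption $c = \Omega(\log n)$, even with randomisation and unlimited computation, and the ratio is polynomial in $n$ for every fixed capacity.
A polynomial lower bound was known for $c = 1$, by work of Bartal, Fiat and Leonardi.
For large fixed $c$ our exponent is $(1-o(1))/(3c)$, and it persists when the optimum has to use edge-disjoint paths.
The proof transfers a martingale whose lattice maximal function is large to an acyclic network in which every request has a unique path.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics subject classification:} 68W27, 68Q17, 05C38, 60G42.\\
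{\it Key words:} Online routing, disjoint paths with congestion, randomised lower bounds.}}

\tableofcontents

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices, each edge of which can carry $c$ calls.
Requests $(s,t)$ arrive one at a time, and each must immediately be either rejected or given a permanent path from $s$ to $t$.
The goal is to accept as many requests as possible.
The theorem of Awerbuch, Azar and Plotkin \cite{AAP} says that a deterministic online algorithm comes within a factor $O(\log n)$ of the optimum in hindsight as soon as
\begin{equation}
\label{equ-capacity}
c \geq \log n .
\end{equation}
Deterministic algorithms need a condition of this kind, since for fixed $c$ their best ratio is $n^{\Theta(1/c)}$ \cite{AAP,AR}.
In several important networks, randomisation removes the condition altogether: a logarithmic ratio is possible with $c = 1$ on trees \cite{ABFR,AGLR} and on meshes \cite{KT}.
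We refer to \cite{Leo} for a survey.

For general networks with $c = 1$, Bartal, Fiat and Leonardi \cite{BFL} proved a lower bound $n^{\Omega(1)}$ against randomised algorithms.
Their routing instances use the fact that two paths which cross in a planar graph of degree three must share an edge.
This obstruction disappears at $c = 2$.
One is left with the question of whether randomisation allows \eqref{equ-capacity} to be replaced by something weaker, such as $c \geq 2$ or $c \geq \log\log n$.
To our knowledge, no lower bound beyond $\Omega(\log n)$ was available for randomised algorithms for any $c \geq 2$.

We settle this question for directed networks.
Write $\rho(n,c)$ for the optimal competitive ratio of randomised algorithms against an oblivious adversary, in the worst directed network with at most $n$ vertices and capacity $c$ (see Subsection \ref{subsec-online}).
The algorithm knows the network, and its running time is unrestricted.
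Throughout, $\log$ is the logarithm to base $2$.

\begin{thm}
\label{thm-intro}
For all integers $n \geq 2$ and $c \geq 1$,
\[ \frac{1}{416}\, n^{\frac{1}{178c}} \log n \;\leq\; \rho(n,c) \;\leq\; 1 + 2\, n^{\frac1c} \log n . \]
The lower bound holds in an acyclic network with at most $n$ edges, in which every request that may occur has exactly one path.
\end{thm}

The upper bound is the classical one, and our contribution is the lower bound.
Together they locate the capacity thresholds.

\begin{cor}
\label{cor-intro}
Let $c = c(n)$ and $n \to \infty$. Then
\begin{enumerate}
\item $\rho(n,c) = O(\log n)$ if and only if $c = \Omega(\log n)$;
\item $\rho(n,c) \leq (\log n)^{O(1)}$ if and only if $c = \Omega(\log n / \log\log n)$;
\item $\rho(n,c) \leq n^{o(1)}$ if and only if $c \to \infty$.
\end{enumerate}
\end{cor}

For large constant capacities the number $178$ can be brought close to $3$.
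This remains true if the algorithm has capacity $c$ while the optimum has only capacity $1$.
We denote the ratio in that setting by $\rho_1(n,c)$.

\begin{thm}
\label{thm-exponent-intro}
There are exponents $\theta_c = \frac{1}{3c}\bigl(1 - O(\frac{1}{\log c})\bigr)$ such that, for all $c \geq 5$ and $n \geq 2$,
\[ \rho(n,c) \;\geq\; \rho_1(n,c) \;\geq\; \frac{1}{2c^2}\, n^{\theta_c} . \]
\end{thm}

These statements have offline relatives.
Chuzhoy, Guruswami, Khanna and Talwar \cite{CGKT} proved an integrality gap $n^{\Omega(1/c)}$ for directed routing with congestion $c = O(\log n/\log\log n)$, and hardness of approximation of the same order under a complexity assumption.
For fixed $c$, the exponent of the gap in \cite{CK} is $1/(3c+O(1))$.
Neither result bounds $\rho(n,c)$ from below, because here the benchmark is the integral optimum and computation is free.
Our lower bounds are unconditional and come only from ignorance of the future.

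The proof builds on both lines of work.
From \cite{BFL} we take the idea of iterating a small online independent set problem on a graph that is known in advance.
From \cite{CGKT,CK} we take the scheme of merging paths at random in a layered graph whose increments are in convex position; convexity was used to force unique paths already by Hesse \cite{Hes}.
The factor $\log n$ comes from the usual dyadic sequence of requests on a line \cite{AAP,ABFR}.

Two further points make these ingredients fit together for all $c$.
The first is a model with a random $K$-colouring under which $c+1$ mutually conflicting elements get the same colour with probability at least $K^{-c}$, however large the ground set is (Lemma \ref{lem-colouring}).
This keeps the network small up to $c \approx \log n$, and it gives the exponent in Theorem \ref{thm-exponent-intro}.
The second is a transference result (Theorem \ref{thm-transference}), in which a single network imposes all the packing constraints of the model on integral routings, although these constraints may be far more numerous than its edges.

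The article is arranged as follows.
Section \ref{sec-prelims} contains the definitions, the upper bound and the model.
In Section \ref{sec-network} we construct the networks.
The results stated above are proved in Section \ref{sec-main}.
Section \ref{sec-examples} treats some particular cases, and Section \ref{sec-concluding} describes the limits of the argument.

\section{Preliminaries}
\label{sec-prelims}

We first fix the terminology for online routing, and then describe a combinatorial model that involves no network.
We write $[k] = \{1,\ldots,k\}$.

\subsection{Networks, online algorithms and competitive ratios}
\label{subsec-online}

A network is a finite directed graph without loops or parallel edges.
A request is an ordered pair of distinct vertices, and the same request may occur several times.
The congestion of a multiset of directed paths is the largest number of them that contain a common edge.
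For a finite sequence $\sigma$ of requests, $\OPT_b(\sigma)$ is the largest number of its members that can be routed with congestion at most $b$.

\begin{defi}
Let $G$ be a network and let $1 \leq b \leq c$ be integers.
A deterministic online algorithm of capacity $c$ rejects or routes each request irrevocably, as a function of the requests seen so far, and keeps the congestion at most $c$.
The number of requests it accepts is $\ALG(\sigma)$.
A randomised algorithm is a random deterministic algorithm, drawn independently of the input.
We let $\rho_b(G,c)$ be the infimum of all $\rho \geq 1$ for which some randomised algorithm of capacity $c$ satisfies
\begin{equation}
\label{equ-competitive}
\OPT_b(\sigma) \leq \rho \; \E\, \ALG(\sigma) \quad \text{for all } \sigma .
\end{equation}
Finally, $\rho_b(n,c)$ is the maximum of $\rho_b(G,c)$ over networks with at most $n$ vertices, and $\rho(n,c) = \rho_c(n,c)$.
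\end{defi}

Additive constants in \eqref{equ-competitive} are discussed in Remark \ref{rem-additive}.
We shall use the easy direction of Yao's principle in the following form.

\begin{lemma}
\label{lem-Yao}
Let $\sigma_0,\ldots,\sigma_{J-1}$ be random request sequences in $G$, defined on a finite probability space, and let $M > 0$.
Suppose that $\sum_j 2^{-j}\, \E\, \ALG(\sigma_j) \leq M$ for every deterministic online algorithm of capacity $c$.
Then
\[ \rho_b(G,c) \geq \frac1M \sum_j 2^{-j}\, \E\, \OPT_b(\sigma_j) . \]
\end{lemma}

\begin{proof}
Apply \eqref{equ-competitive} to $\sigma_j$, multiply by $2^{-j}$, sum over $j$ and take the expectation over the input.
Then exchange this expectation with the one over the algorithm.
\end{proof}

The next bound is the exponential pricing argument of \cite{AAP}, see also \cite{AR}.
We include the proof in order to have it for all $b$ and $c$.

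\begin{prop}
\label{prop-upper}
For $n \geq 2$ we have $\rho_b(n,c) \leq 1 + 2b\,(n^{1/c} - 1) \leq 1 + \frac{2b}{c}\, n^{1/c} \log n$.
\end{prop}

\begin{proof}
Give an edge $e$ that currently carries $\ell_e$ paths the price $\pi_e = n^{\ell_e/c} - 1$.
Route a request on a simple path of total price less than $n-1$ if there is one, and reject it otherwise.
An edge with $\ell_e = c$ has price $n-1$, so the capacity is respected.

Accepting a path $P$ raises $\sum_e \pi_e$ by
\[ (n^{1/c}-1) \sum_{e \in P} (\pi_e + 1) \leq 2(n-1)(n^{1/c}-1) . \]
Hence the final total price $\Pi$ is at most $2(n-1)(n^{1/c}-1)\ALG(\sigma)$.
Prices never decrease, so every path that the optimum uses for a rejected request has final price at least $n-1$.
Each edge lies on at most $b$ of these paths.
Therefore $(n-1)(\OPT_b(\sigma) - \ALG(\sigma)) \leq b\,\Pi$, which gives the first inequality.
The second follows from $e^x - 1 \leq x e^x$ and $\ln n \leq \log n$.
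\end{proof}

\subsection{Separating colourings}
\label{subsec-colourings}

In the following definition, the members of $\cS$ should be thought of as compatible sets, and the members of $\cB$ as sets of mutually conflicting elements.

\begin{defi}
\label{defi-colouring}
Let $\cS$ and $\cB$ be families of subsets of a finite non-empty set $V_0$.
A \emph{separating $K$-colouring} of $(V_0,\cS,\cB)$ is a random map $\chi$ from $V_0$ to a set of $K$ colours with the following properties.
\begin{enumerate}
\item Every realisation of $\chi$ is injective on every $S \in \cS$.
\item For every $B \in \cB$, every $A \subseteq B$ and every colour $\gamma$,
\[ \Prob\bigl( \chi(v) = \gamma \text{ for all } v \in A \bigr) \geq K^{-|A|} . \]
\end{enumerate}
\end{defi}

Fix an integer $k \geq 2$, and let $U$ be the set of binary words of length at most $k-1$, including the empty word.
Thus $|U| < 2^k$.
For $z \in \{0,1\}^k$ put
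\[ S_1(z) = \{ z_1 \cdots z_{t-1} :\: t \in [k],\ z_t = 0 \}, \qquad
   B_1(z) = \{ z_1 \cdots z_{t-1} :\: t \in [k],\ z_t = 1 \} . \]

\begin{lemma}
\label{lem-one-level}
The triple $\bigl(U, \{S_1(z)\}_z, \{B_1(z)\}_z\bigr)$ has a separating $k$-colouring $\phi$.
\end{lemma}

\begin{proof}
For $u \in U$, let $P(u)$ be the set of words $u'$ such that $u'0$ is a prefix of $u$, possibly $u$ itself.
Then $|P(u)|$ is the number of zeros in $u$, which is at most $k-1$.
Colour the words one at a time in order of increasing length.
Given the earlier choices, choose $\phi(u)$ uniformly from $[k] \setminus \phi(P(u))$.

Of any two words of $S_1(z)$, the shorter belongs to the set $P(\cdot)$ of the longer.
So $\phi$ is injective on $S_1(z)$.
For the same reason $\phi$ is injective on $P(u)$, and exactly $k - |P(u)|$ colours are available to $u$.

Now let $\emptyset \neq A \subseteq B_1(z)$ and $\gamma \in [k]$.
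Let $u$ be the longest word of $A$ and $r = |P(u)|$.
The set $P(u) \subseteq S_1(z)$ is disjoint from $A$, and $P(u') \subseteq P(u)$ for all $u' \in A \cup P(u)$.
Consider the event that all words of $P(u)$ avoid $\gamma$ and all words of $A$ receive $\gamma$.
As long as the choices already made are consistent with this event, $\gamma$ is available to the next word of $A \cup P(u)$.

Conditionally on any such choices, the word of $P(u)$ with $i$ zeros, $0 \leq i < r$, avoids $\gamma$ with probability $\frac{k-i-1}{k-i}$.
The word $u$ receives $\gamma$ with probability $\frac{1}{k-r}$, and every other word of $A$ does so with probability at least $\frac1k$.
So the event has probability at least
\[ \frac{k-r}{k} \cdot \frac{1}{k-r} \cdot k^{-(|A|-1)} = k^{-|A|} . \qedhere \]
\end{proof}

\subsection{The iterated model}
\label{subsec-model}

Let $h \geq 0$ and $V_0 = U^h$.
Time is indexed by $[k]^h$ with the lexicographic order.
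For $t \in [k]^h$ we write $t|l = (t_1,\ldots,t_l)$.

An \emph{environment} is a family of bits $\omega = (\omega_\tau)$ indexed by $\tau \in [k] \cup [k]^2 \cup \cdots \cup [k]^h$.
It determines for each time $t$ the element
\begin{equation}
\label{equ-vt}
v_t(\omega) = (u_1,\ldots,u_h) \in V_0, \qquad
u_l = \bigl( \omega_{(t_1,\ldots,t_{l-1},i)} \bigr)_{1 \leq i < t_l} .
\end{equation}
For fixed $\omega$, the word $u_l$ depends only on $t|l$, and its length is $t_l - 1$.
In particular, $t \mapsto v_t(\omega)$ is injective.
We put
\begin{align*}
S(\omega) & = \{ v_t(\omega) :\: \omega_{t|1} = \cdots = \omega_{t|h} = 0 \}, \\
B(\omega) & = \{ v_t(\omega) :\: \omega_{t|1} = \cdots = \omega_{t|h} = 1 \},
\end{align*}
and we let $\cS$ and $\cB$ be the families of all these sets.
If $h = 0$, there is a single time, and $S(\omega) = B(\omega) = V_0$ is a single point.

\begin{lemma}
\label{lem-colouring}
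The triple $(V_0,\cS,\cB)$ has a separating $k^h$-colouring.
\end{lemma}

\begin{proof}
The case $h = 0$ is trivial.
Otherwise take independent copies $\phi_{u_1,\ldots,u_{l-1}}$ of the colouring from Lemma \ref{lem-one-level}, one for each $l \in [h]$ and $(u_1,\ldots,u_{l-1}) \in U^{l-1}$.
Set
\[ \chi(u_1,\ldots,u_h) = \bigl( \phi_{u_1,\ldots,u_{l-1}}(u_l) \bigr)_{l=1}^h \in [k]^h . \]
Fix $\omega$, and for $\tau \in [k]^{l-1}$ let $z^\tau = (\omega_{(\tau,i)})_{i \in [k]} \in \{0,1\}^k$.

Take two distinct elements $v_t(\omega)$ and $v_{t'}(\omega)$ of $S(\omega)$, and let $l$ be the first index with $t_l \neq t'_l$.
Their first $l-1$ components agree, and their $l$-th components are distinct words of $S_1(z^{t|(l-1)})$.
Hence their colours differ in coordinate $l$.

Next let $A \subseteq B(\omega)$ and $\gamma \in [k]^h$.
For each $l$, split the elements $v_t(\omega)$ of $A$ into groups according to $\tau = t|(l-1)$.
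Coordinate $l$ of $\chi$ is computed from the same copy of $\phi$ within a group.
Different groups use different copies, because the lengths of $u_1,\ldots,u_{l-1}$ determine $\tau$.
The $l$-th components of a group of size $a$ form a subset of $B_1(z^\tau)$ with at most $a$ elements.
They all receive $\gamma_l$ with probability at least $k^{-a}$.
Multiplying over the groups and over $l$ gives the bound $k^{-h|A|}$.
\end{proof}

\begin{lemma}
\label{lem-unpredictable}
Let the bits of $\omega$ be independent and uniform.
Then $\E\,|S(\omega)| = (k/2)^h$.
Moreover, for every $t$, the event $\{ v_t(\omega) \in B(\omega) \}$ has probability $2^{-h}$ and is independent of $(v_{t'}(\omega))_{t' \leq t}$.
\end{lemma}

\begin{proof}
By injectivity, $v_t(\omega)$ lies in $S(\omega)$, respectively $B(\omega)$, exactly when the $h$ bits $\omega_{t|1},\ldots,\omega_{t|h}$ all equal $0$, respectively $1$.
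This gives the expectation and the probability.
By \eqref{equ-vt}, the bit $\omega_{t|l}$ enters $v_{t'}(\omega)$ only if $t'|(l-1) = t|(l-1)$ and $t'_l > t_l$.
In that case $t' > t$, which proves the independence.
\end{proof}

\begin{remark}
\label{rem-Doob}
The model has the following meaning, which is not needed for the proofs.
Equip $\R^{V_0}$ with the lattice norm $\|g\| = \max_{S \in \cS} \sum_{v \in S} |g(v)|$.
A separating colouring forces $|S \cap B| \leq 1$ for $S \in \cS$ and $B \in \cB$.
So the martingale $g_t = \E\bigl( 1_{B(\omega)} \mid v_{t'},\, t' \leq t \bigr)$ stays in the unit ball.
On the other hand $g_t(v_t) = 2^{-h}$, whence
\[ \E\, \Bigl\| \sup_t g_t \Bigr\| \geq 2^{-h}\, \E\,|S(\omega)| = (k/4)^h . \]
For $k > 4$, these norms therefore do not have the Hardy-Littlewood property of \cite{GMT} uniformly in $h$.
Iterated lattice norms with such behaviour go back to Bourgain \cite{Bou}, see also Qiu \cite{Qiu}.
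In the opposite direction, Kesselheim, Molinaro, Patton and Singla \cite{KMPS} derive fractional online algorithms from vector valued inequalities of Doob type.
\end{remark}

\section{Networks with unique paths}
\label{sec-network}

In this section we realise any triple that has a separating colouring inside a network.
Suppose that $(V_0,\cS,\cB)$ has a separating $K$-colouring $\chi$, and let $J,c \geq 1$ be integers.
Put
\begin{equation}
\label{equ-parameters}
N = J|V_0|, \qquad
Z = \begin{cases} 2cN^2K^c & \text{if } K \geq 2, \\ 1 & \text{if } K = 1, \end{cases} \qquad
L = 2^{J-1}Z,
\end{equation}
and
\[ \Gamma = (\Z/LN\Z) \times (\Z/LN^2\Z), \qquad Y = |\Gamma| = L^2N^3 . \]
For $0 \leq j < J$, let $\cD_j$ be the partition of $\{0,\ldots,L-1\}$ into $2^j$ intervals of equal length.
The intervals of $\cD_{J-1}$ have length $Z$.

\begin{thm}
\label{thm-transference}
There is an acyclic network $G$ with at most $3L^3N^4$ vertices and at most $3L^3N^4$ edges, together with requests
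\[ r(j,v,I,y) \qquad (0 \leq j < J,\ v \in V_0,\ I \in \cD_j,\ y \in \Gamma), \]
such that the following hold.
\begin{enumerate}
\item Each of these requests has exactly one path.
\item For each $j$ and each $S \in \cS$, the paths of the $2^j Y |S|$ requests $r(j,v,I,y)$ with $v \in S$ are pairwise edge-disjoint.
\item Let $B_0,\ldots,B_{J-1} \in \cB$.
Consider a multiset which consists, for each $j$, of $a_j$ requests of the form $r(j,v,I,y)$ with $v \in B_j$.
If its paths have congestion at most $c$, then
\begin{equation}
\label{equ-packing}
\sum_{j=0}^{J-1} 2^{-j} a_j \leq 2cY .
\end{equation}
\end{enumerate}
\end{thm}

We first describe the network, which is random.
Let $V = \{0,\ldots,J-1\} \times V_0$, choose a bijection $\nu : V \to [N]$, and put
\[ d_w = \bigl( \nu(w), \nu(w)^2 \bigr) \in \Gamma \qquad (w \in V) . \]
For every $0 \leq i < L$, $x \in \Gamma$ and $0 \leq j < J$, take an independent copy $\chi_{i,x,j}$ of $\chi$, always with the same set of colours.
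Define $\chi_{i,x}$ on $V$ by $\chi_{i,x}(j,v) = \chi_{i,x,j}(v)$.

The vertices of $G$ are the pairs $(i,x)$ with $0 \leq i \leq L$ and $x \in \Gamma$, and the triples $(i,x,\gamma)$ with $0 \leq i < L$, $x \in \Gamma$ and $\gamma \in \chi_{i,x}(V)$.
There are two kinds of edges:
\begin{align*}
\text{the \emph{gates}} \quad & (i,x) \longrightarrow (i,x,\gamma), \\
\text{the \emph{exits}} \quad & (i,x,\chi_{i,x}(w)) \longrightarrow (i+1,x+d_w) \qquad (w \in V).
\end{align*}
We call $w$ the label of the exit.
The network is acyclic.
It has at most $(L+1)Y + LYN \leq 3L^3N^4$ vertices and at most $2LYN = 2L^3N^4$ edges.

For $w = (j,v)$, $I = \{p,\ldots,q-1\} \in \cD_j$ and $y \in \Gamma$, let $r(j,v,I,y)$ be the request from $(p,y+pd_w)$ to $(q,y+qd_w)$.
Its \emph{straight path} uses, for each $i \in I$, the gate of colour $\chi_{i,x}(w)$ at $x = y + id_w$, followed by the exit with label $w$.

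\begin{lemma}
\label{lem-convexity}
Let $1 \leq s \leq L$ and $w,w_1,\ldots,w_s \in V$.
If $d_{w_1} + \cdots + d_{w_s} = s\,d_w$ in $\Gamma$, then $w_1 = \cdots = w_s = w$.
\end{lemma}

\begin{proof}
The integers $\sum_i \nu(w_i)$ and $s\nu(w)$ lie in $[1,LN]$ and are congruent modulo $LN$, so they are equal.
In the same way $\sum_i \nu(w_i)^2 = s\nu(w)^2$.
It follows that $\sum_i (\nu(w_i) - \nu(w))^2 = 0$.
\end{proof}

The case $s = 1$ shows in particular that $G$ has no parallel edges.

We next choose the colourings.
Call a function $m : V \times \Gamma \to \{0,\ldots,c\}$ \emph{dense} if $\sum_{w,y} m(w,y) \geq 2cY$ and there are $B_0,\ldots,B_{J-1} \in \cB$ such that $m((j,v),y) = 0$ whenever $v \notin B_j$.
Say that $m$ \emph{overloads} an interval $Q \in \cD_{J-1}$ if there are $i \in Q$, $x \in \Gamma$ and a colour $\gamma$ with
\begin{equation}
\label{equ-load}
\sum_{w :\: \chi_{i,x}(w) = \gamma} m(w, x - id_w) > c .
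\end{equation}

\begin{lemma}
\label{lem-overload}
With positive probability, every dense function overloads every $Q \in \cD_{J-1}$.
\end{lemma}

\begin{proof}
Fix $Q$ and a dense function $m$, with corresponding sets $B_0,\ldots,B_{J-1}$.
For $i \in Q$ and $x \in \Gamma$ put
\[ \ell(i,x) = \sum_{w \in V} m(w,x-id_w) , \]
and call $(i,x)$ \emph{heavy} if $\ell(i,x) \geq c+1$.
This notion does not depend on the colourings.
Translations are bijections of $\Gamma$, so $\sum_x \ell(i,x) \geq 2cY$ for every $i$.
The pairs that are not heavy contribute at most $cY$ to this sum, and always $\ell(i,x) \leq cN$.
Hence there are at least $Y/N$ heavy pairs for each $i$, and at least $ZY/N$ in total.

For each heavy pair $(i,x)$ fix a set $A \subseteq \bigcup_j \{j\} \times B_j$ with
\[ 1 \leq |A| \leq c+1, \qquad \sum_{w \in A} m(w,x-id_w) \geq c+1 . \]
This is possible because $m$ is integer valued.
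If $\chi_{i,x}$ is constant on $A$, then $m$ overloads $Q$.
By Definition \ref{defi-colouring} and the independence in $j$, all of $A$ receives any prescribed colour with probability at least $K^{-|A|}$.
Summing over the $K$ colours, we get
\[ \Prob( \chi_{i,x} \text{ is constant on } A ) \geq K^{1-|A|} \geq K^{-c} . \]
If $K = 1$, this proves the lemma.

Let $K \geq 2$.
The colourings at different pairs $(i,x)$ are independent, so the probability that $m$ does not overload $Q$ is at most
\[ \bigl(1 - K^{-c}\bigr)^{ZY/N} \leq \exp\Bigl( - \frac{ZY}{NK^c} \Bigr) = e^{-2cNY} . \]
The number of choices of $(Q,m)$ is at most
\[ 2^{J-1}(c+1)^{NY} < e^{N} e^{cNY} \leq e^{2cNY} . \]
A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-transference}]
Fix colourings for which the conclusion of Lemma \ref{lem-overload} holds.

1. A path from $(p,y+pd_w)$ to $(q,y+qd_w)$ alternates between gates and exits and contains $q-p$ exits.
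Their labels satisfy $d_{w_1} + \cdots + d_{w_{q-p}} = (q-p)d_w$.
By Lemma \ref{lem-convexity} all the labels equal $w$.
The labels determine the gates, so the path is the straight one.

2. Suppose that the paths of $r(j,v,I,y)$ and $r(j,v',I',y')$ share an edge, where $v,v' \in S$.
Every exit is preceded by a unique gate, so they share a gate, say at $(i,x)$.
Then $i \in I \cap I'$, which gives $I = I'$.
Also $\chi_{i,x,j}(v) = \chi_{i,x,j}(v')$, which gives $v = v'$.
Finally $y = x - id_{(j,v)} = y'$.

3. For $Q \in \cD_{J-1}$, let $m_Q((j,v),y)$ be the multiplicity of $r(j,v,I,y)$ in the multiset, where $I$ is the interval of $\cD_j$ that contains $Q$.
As the congestion is at most $c$, the function $m_Q$ takes values in $\{0,\ldots,c\}$.
For $m = m_Q$ and $i \in Q$, the left side of \eqref{equ-load} is the number of paths through the gate of colour $\gamma$ at $(i,x)$, or zero if there is no such gate.
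So $m_Q$ does not overload $Q$, and therefore it is not dense.
Since $m_Q$ satisfies the support condition, we obtain $\sum_{w,y} m_Q(w,y) < 2cY$.

Now average this inequality over $Q \in \cD_{J-1}$.
A request with first index $j$ is counted for a fraction $2^{-j}$ of the intervals $Q$, and \eqref{equ-packing} follows.
\end{proof}

\section{The competitive ratio}
\label{sec-main}

We now present the iterated model to the algorithm, one time step after another.
The size of the resulting network is governed by
\begin{equation}
\label{equ-lambda}
\lambda(k,c) = 3c \log k + 10k + 3 \log c .
\end{equation}

\begin{thm}
\label{thm-main}
Let $k \geq 2$, $h \geq 0$, $J \geq 1$ and $1 \leq b \leq c$ be integers.
There is an acyclic network $G$, whose numbers of vertices and of edges are both at most $2^{13J + h\lambda(k,c)}$, such that
\[ \rho_b(G,c) \geq \frac{b}{4c}\, J \Bigl( \frac{k}{4} \Bigr)^h . \]
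This holds even if only requests with a unique path are allowed.
\end{thm}

\begin{proof}
\textbf{The network.}
By Lemma \ref{lem-colouring}, Theorem \ref{thm-transference} applies to the model of Subsection \ref{subsec-model} with $K = k^h$.
We have $N \leq J2^{kh} \leq 2^{J-1+kh}$.
If $h \geq 1$, then $L = 2^J cN^2k^{ch}$, so that
\[ 3L^3N^4 = 3 \cdot 2^{3J} c^3 k^{3ch} N^{10} \leq 2^{13J} c^{3h} k^{3ch} 2^{10kh} = 2^{13J + h\lambda(k,c)} . \]
If $h = 0$, then $L = 2^{J-1}$ and $3L^3N^4 \leq 3 \cdot 2^{7(J-1)} \leq 2^{13J}$.

\textbf{The input.}
With the network fixed, draw independent uniform environments $\omega^0,\ldots,\omega^{J-1}$.
The input has phases $j = 0,\ldots,J-1$, and each phase has steps $t \in [k]^h$ in lexicographic order.
Step $(j,t)$ presents $b$ copies of each of the requests
\[ r\bigl(j, v_t(\omega^j), I, y\bigr) \qquad (I \in \cD_j,\ y \in \Gamma), \]
in a fixed order of the pairs $(I,y)$.
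Let $\sigma_j$ be the sequence formed by phases $0,\ldots,j$.

\textbf{The optimum.}
By part 2 of Theorem \ref{thm-transference}, the requests of phase $j$ with $v_t(\omega^j) \in S(\omega^j)$ can all be routed with congestion at most $b$.
So $\OPT_b(\sigma_j) \geq b\,2^j\,Y\,|S(\omega^j)|$.
Lemma \ref{lem-unpredictable} then yields
\begin{equation}
\label{equ-opt}
\sum_{j=0}^{J-1} 2^{-j}\, \E\, \OPT_b(\sigma_j) \geq bJY (k/2)^h .
\end{equation}

\textbf{The algorithm.}
Run a deterministic online algorithm of capacity $c$ on $\sigma_{J-1}$.
Let $a_{j,t}$ be the number of requests it accepts in step $(j,t)$, and put $A_j = \sum_t a_{j,t}$.
Let $\beta_{j,t}$ be the indicator of the event $\{ v_t(\omega^j) \in B(\omega^j) \}$.

The requests accepted in the steps with $\beta_{j,t} = 1$ have congestion at most $c$.
Hence part 3 of Theorem \ref{thm-transference}, with $B_j = B(\omega^j)$, shows that for every outcome
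\begin{equation}
\label{equ-pathwise}
\sum_{j=0}^{J-1} 2^{-j} \sum_{t \in [k]^h} a_{j,t}\, \beta_{j,t} \leq 2cY .
\end{equation}
Because the algorithm is online, $a_{j,t}$ is a function of $\omega^0,\ldots,\omega^{j-1}$ and $(v_{t'}(\omega^j))_{t' \leq t}$.
By Lemma \ref{lem-unpredictable}, $\beta_{j,t}$ is independent of these variables and has mean $2^{-h}$.
Taking expectations in \eqref{equ-pathwise}, we find $\sum_j 2^{-j}\, \E A_j \leq 2cY2^h$.

Since $\sigma_j$ is an initial segment of $\sigma_{J-1}$, we have $\ALG(\sigma_j) = A_0 + \cdots + A_j$.
Consequently
\begin{equation}
\label{equ-alg}
\sum_{j=0}^{J-1} 2^{-j}\, \E\, \ALG(\sigma_j) \leq 2 \sum_{i=0}^{J-1} 2^{-i}\, \E A_i \leq 4cY2^h .
\end{equation}
The theorem follows from \eqref{equ-opt}, \eqref{equ-alg} and Lemma \ref{lem-Yao}.
\end{proof}

It remains to choose the parameters.

\begin{cor}
\label{cor-main}
Let $n \geq 2$ and $1 \leq b \leq c$.
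\begin{enumerate}
\item We have $\displaystyle \rho_b(n,c) \geq \frac{b}{416\,c}\, n^{\frac{1}{178c}} \log n$.
\item For every integer $k \geq 5$ we have $\displaystyle \rho_b(n,c) \geq \frac{b}{2ck}\, n^{\theta}$, where $\displaystyle \theta = \frac{\log k - 2}{\lambda(k,c)}$.
\end{enumerate}
Both bounds hold in acyclic networks with at most $n$ edges, for requests with unique paths.
\end{cor}

\begin{proof}
1. If $n < 2^{26}$, the claimed bound is less than $1$, and a single edge will do.
Otherwise take
\[ k = 8, \qquad J = \Bigl\lfloor \frac{\log n}{26} \Bigr\rfloor, \qquad h = \Bigl\lfloor \frac{\log n}{178c} \Bigr\rfloor . \]
As $\lambda(8,c) = 9c + 80 + 3\log c \leq 89c$, we have $13J + h\lambda(8,c) \leq \log n$.
Moreover $J \geq \frac{1}{52}\log n$ and $(k/4)^h = 2^h \geq \frac12 n^{1/(178c)}$.
Now apply Theorem \ref{thm-main}.

2. Note that $0 < \theta \leq \frac{\log k - 2}{10k} \leq \frac{1}{13}$.
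If $n < 2^{13}$, the claimed bound is again less than $1$.
Otherwise take $J = 1$ and $h = \lfloor (\log n - 13)/\lambda(k,c) \rfloor$.
Then
\[ (k/4)^h \geq \frac4k \bigl(2^{-13} n\bigr)^\theta \geq \frac2k\, n^\theta , \]
and Theorem \ref{thm-main} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}, Corollary \ref{cor-intro} and Theorem \ref{thm-exponent-intro}]
Theorem \ref{thm-intro} is the case $b = c$ of part 1 of Corollary \ref{cor-main} and of Proposition \ref{prop-upper}.
It shows that the three properties of $\rho(n,c)$ in Corollary \ref{cor-intro} are equivalent to $\frac{\log n}{c}$ being $O(1)$, $O(\log\log n)$ and $o(\log n)$, respectively.
For Theorem \ref{thm-exponent-intro}, use $\OPT_c \geq \OPT_1$ and part 2 of Corollary \ref{cor-main} with $b = 1$ and $k = c$.
The exponent is
\[ \theta_c = \frac{\log c - 2}{3c\log c + 10c + 3\log c} = \frac{1}{3c}\Bigl( 1 - O\Bigl(\frac{1}{\log c}\Bigr) \Bigr) . \qedhere \]
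\end{proof}

\begin{remark}
\label{rem-additive}
Suppose that an additive constant $a$ is allowed on the right side of \eqref{equ-competitive}.
This lowers the numerator in Lemma \ref{lem-Yao} by at most $2a$, while the right side of \eqref{equ-opt} is at least $Y$.
So the bound of Theorem \ref{thm-main} loses at most a factor $2$ as soon as $Y \geq 4a$.
With the parameters used for Theorem \ref{thm-intro}, this is the case for all large $n$.
\end{remark}

\begin{remark}
\label{rem-comparison}
The following table places our lower bound among the earlier ones.

\medskip
\noindent
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Quantity & Capacity & Lower bound \\
\hline
\cite{AAP,AR} & deterministic online ratio & fixed $c$ & $n^{\Omega(1/c)}$ \\
\hline
\cite{BFL} & randomised online ratio & $c = 1$ & $n^{\Omega(1)}$ \\
\hline
\cite{CGKT} & offline integrality gap & $c = O(\log n/\log\log n)$ & $n^{\Omega(1/c)}$ \\
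\hline
Theorem \ref{thm-intro} & randomised online ratio & all $c \geq 1$ & $\Omega(n^{\Omega(1/c)} \log n)$ \\
\hline
\end{tabular}
\end{remark}

\section{Examples}
\label{sec-examples}

\paragraph{Capacity two}
Here $\lambda(8,2) = 101$, and part 2 of Corollary \ref{cor-main} gives $\rho(n,2) \geq \frac{1}{16}\, n^{1/101}$.
Thus a polylogarithmic ratio is impossible even if every call uses only half of the bandwidth of a link.

\paragraph{Capacities slightly below the threshold}
Let $c = (\log n)/x$ with $x \geq 1$.
By Theorem \ref{thm-intro}, the quotient $\rho(n,c)/\log n$ lies between $\frac{1}{416}\, 2^{x/178}$ and $3 \cdot 2^x$.
Missing condition \eqref{equ-capacity} by a factor $x$ therefore costs a factor exponential in $x$, with or without randomisation.

\paragraph{An edge-disjoint optimum}
With the same notation and $b = 1$, Corollary \ref{cor-main} and Proposition \ref{prop-upper} give
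\[ \frac{x}{416}\, 2^{x/178} \leq \rho_1(n,c) \leq 2^{x+1} . \]
So in the worst case an online algorithm needs congestion $\Omega(\log n)$ to accept even a constant fraction of the requests that could have been routed disjointly.

\paragraph{Shortest path routing in undirected networks}
Forget the orientation of the network of Section \ref{sec-network}.
Give $(i,x)$ the height $2i$ and $(i,x,\gamma)$ the height $2i+1$.
Every edge changes the height by one, so a shortest path between the ends of one of our requests must follow the original orientation.
Hence all our lower bounds hold in undirected networks in which calls are required to use shortest paths.

\section{Concluding remarks}
\label{sec-concluding}

We have determined the exponent of $n$ in $\rho(n,c)$ only up to a constant factor.
For large $c$ it lies between $(1-o(1))/(3c)$ and $1/c$.
The number $3$ arises because Lemma \ref{lem-convexity} uses about $L^2$ positions in each of $L$ layers.
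A narrower layered graph with the same uniqueness property would improve Theorem \ref{thm-exponent-intro} directly.

The argument does not cover undirected networks with free choice of paths, where the paths of our requests are no longer unique.
Nor does it cover preemptive algorithms, which may discard calls accepted earlier.
For such an algorithm, the number of surviving calls from step $(j,t)$ can depend on $\beta_{j,t}$, and the passage from \eqref{equ-pathwise} to \eqref{equ-alg} breaks down.

Finally, the input distribution in Theorem \ref{thm-main} is explicit, but the network comes from the union bound in Lemma \ref{lem-overload}.
An explicit choice of the colourings would be of interest.

\end{document}
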